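\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\B}{\mathcal B}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\kk}{\mathsf k}
\newcommand{\ind}{\operatorname{index}}

\begin{document}

\title[The index of an amalgamated product]{A short proof of the index theorem for amalgamated products of product systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhat and Mukherjee found the product system, its type I part and its index for the Powers sum of two $E_0$-semigroups formed with contractive intertwining semigroups. We prove their theorem directly from the definitions, working inside the minimal dilation. The proof needs no lifting theorems for inclusion systems, no classification of type I systems, and no addition formula for tensor products.
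\end{abstract}

\maketitle

\section{Introduction}

Let $\phi$ and $\psi$ be $E_0$-semigroups on $\B(H)$ and $\B(K)$. Let $U$ and $V$ be strongly continuous contraction semigroups satisfying $\phi_t(X)U_t=U_tX$ and $\psi_t(W)V_t=V_tW$. These data combine into a unital completely positive (CP) semigroup on $\B(H\oplus K)$:
\begin{equation}\label{tau}
\tau_t\begin{pmatrix}X&Y\\ Z&W\end{pmatrix}
=\begin{pmatrix}\phi_t(X)&U_tYV_t^*\\ V_tZU_t^*&\psi_t(W)\end{pmatrix}.
\end{equation}
In 2002 Powers asked for the product system of the minimal dilation of $\tau$ when $U$ and $V$ are isometric (see \cite{Po}). Skeide \cite{Sk03} identified it as the spatial product \cite{Sk06} of the product systems $\E$ and $\F$ of $\phi$ and $\psi$; a proof using Hilbert modules is given in \cite{BLS}. Bhat and Mukherjee \cite[Theorem 24]{BM} settled the contractive case. They showed that the product system is an amalgamated product $\E\otimes_D\F$ with type I part $\E^I\otimes_D\F^I$. Its index is $\ind(\E)+\ind(\F)$ in the isometric case and is larger by one in every other case. Our purpose is to give a simpler proof of these three assertions.

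The proof in \cite{BM} first develops inclusion systems, with lifting theorems for their units and morphisms, and applies this theory to the Stinespring dilations of $\tau$. The index is then found using the classification of type I systems, the automorphisms of Fock systems, and a totality theorem for exponential vectors. Mukherjee \cite{Mu11} later characterized amalgamated products as systems generated by two subsystems, and computed the index for general contractive morphisms. The shortest route to the index that we know in the literature is through \cite[Proposition 2.6, Corollary 4.3]{Mu15}, where $\E\otimes_D\F$ is located inside $\E\otimes\Gamma\otimes\F$ for the Fock system $\Gamma$ of index one. To read off the type I part and the index from this, one still needs the structure of $\Gamma$ and Arveson's description of the units of a tensor product, and the link with $\tau$ has to be proved separately. The approach through additive units \cite{BLM} also rests on the Fock picture of type I systems.

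None of these results is used here. We assume only what is needed to state the theorem: the basic properties of Arveson's intertwiner spaces, and the existence of the minimal dilation. In Section 2 we find the type I part of a system generated by two subsystems by projecting a unit twice. We then show, by keeping one term of the exponential series, that a generating set of units determines the index. In Section 3 we observe that every intertwiner of $\phi$ or $\psi$ extends to an intertwiner of the dilation, and deduce the theorem. Borrowed ideas are credited where they occur. Numbered references to \cite{BM} are to its arXiv version.

\section{Subsystems and Units}

Hilbert spaces are separable, inner products are linear on the right, and $[S]$ is the closed linear span of $S$. The product system of an $E_0$-semigroup $\theta$ on $\B(L)$ consists of the Hilbert spaces
$$\G_t=\{g\in\B(L):\theta_t(X)g=gX\text{ for all }X\in\B(L)\},\qquad g^*g'=\langle g,g'\rangle 1,$$
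for $t>0$. One has $[\G_tL]=L$, and operator multiplication defines unitaries $\G_s\otimes\G_t\to\G_{s+t}$ \cite{Ar89,Ar03}. The Hilbert norm of $\G_t$ is the operator norm, and
\begin{equation}\label{eval}
\langle g,g'\rangle=\langle ga,g'a\rangle\qquad\text{for every unit vector }a\in L.
\end{equation}
In \cite{BM} the fibres are realized as $\G_ta$ and are multiplied in the opposite order. Reversing all products does not affect any of the assertions below.

A \emph{subsystem} is a family of closed subspaces $\A_t\subseteq\G_t$ with $[\A_s\A_t]=\A_{s+t}$. The subsystem \emph{generated} by a family of subsystems has as its fibre at $t$ the closed span of the products $x_1\cdots x_n\in\G_t$ in which each factor belongs to some member of the family. For two subsystems $\E,\F$ it is written $\E\vee\F$.

\begin{defn}
A \emph{unit} of $\A$ is a strongly continuous semigroup $w=(w_t)_{t\geq0}$ with $w_0=1$ and $w_t\in\A_t$ for $t>0$. The set of units is $\U^\A$, and $\A$ is \emph{spatial} if this set is non-empty. The \emph{type I part} $\A^I$ is the subsystem generated by the units, that is, by the subsystems $(\mathbb Cw_t)_{t>0}$, $w\in\U^\A$.
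\end{defn}

These are the same as the measurable units of the product system \cite[Sections 2.5 and 3.6]{Ar03}. For units $w,z$, the function $\langle w_t,z_t\rangle$ is continuous and multiplicative, with value $1$ at $0$. So it equals $e^{t\gamma(w,z)}$ for a unique $\gamma(w,z)\in\mathbb C$. Differentiating at $0$ shows that the form $\sum\overline{f(w)}f'(z)\gamma(w,z)$ is positive on finitely supported functions on $\U^\A$ with sum zero. The Hausdorff completion is the \emph{index space} $\kk(\A)$, and $\ind(\A)=\dim\kk(\A)$.

Write $d(w,z)$ for the class of $1_{\{w\}}-1_{\{z\}}$. These vectors are total in $\kk(\A)$. They satisfy $d(w,z)+d(z,z')=d(w,z')$ and
\begin{equation}\label{diff}
\langle d(w,z),d(w',z')\rangle=\gamma(w,w')-\gamma(w,z')-\gamma(z,w')+\gamma(z,z').
\end{equation}
In particular $\kk(\A)$ is naturally a closed subspace of $\kk(\G)$.

Our first lemma is a standard observation; compare \cite[Lemma 9]{BM}.

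\begin{lem}\label{project}
Let $\A$ be a spatial subsystem of $\G$, and let $P_t$ be the projection of $\G_t$ onto $\A_t$. If $w$ is a unit of $\G$, then $Pw=(P_tw_t)$ is a unit of $\A$.
\end{lem}

Proof: Multiplication identifies $P_{s+t}$ with $P_s\otimes P_t$, so $Pw$ is a semigroup. Choose $z\in\U^\A$. By \eqref{eval},
$$\|P_tw_t-z_t\|\leq\|w_t-z_t\|=\|w_ta-z_ta\|\longrightarrow0\qquad(t\to0).$$
Thus $P_tw_t\to1$ strongly, and the semigroup is strongly continuous. \qed

\begin{prop}\label{typeI}
If $\G=\E\vee\F$ for spatial subsystems $\E$ and $\F$, then $\G^I=\E^I\vee\F^I$.
\end{prop}

Proof: Put $\M=\E^I\vee\F^I$. Clearly $\M\subseteq\G^I$. Let $w$ be a unit of $\G$, and let $w'$ be the unit obtained by projecting $w$ onto $\M$. Now project both onto $\E$. By Lemma \ref{project} the results $Pw$ and $Pw'$ are units of $\E$, so $P_t(w_t-w'_t)\in\M_t$. But $w_t-w'_t\perp\M_t$, and therefore
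$$\|P_t(w_t-w'_t)\|^2=\langle P_t(w_t-w'_t),w_t-w'_t\rangle=0.$$
Thus $\langle x,w_t\rangle=\langle x,w'_t\rangle$ for all $t>0$ and $x\in\E_t$. By symmetry the same holds for $x\in\F_t$. If $x_i\in\E_{t_i}\cup\F_{t_i}$ and $\sum t_i=t$, it follows that
$$\langle x_1\cdots x_n,w_t\rangle=\prod_i\langle x_i,w_{t_i}\rangle=\prod_i\langle x_i,w'_{t_i}\rangle=\langle x_1\cdots x_n,w'_t\rangle.$$
These products are total in $\G_t$. Hence $w_t=w'_t\in\M_t$. \qed

\medskip

The last display is the idea behind the injectivity half of \cite[Theorem 10]{BM}. We claim no novelty for the statement of Proposition \ref{typeI}, whose setting is that of \cite{Mu11}.

The next lemma is one direction of \cite[Lemma 23]{BM}. Its proof starts from the inner product formula underlying Arveson's Fock picture \cite{Ar89}, and needs nothing else from that theory.

\begin{lem}\label{total}
Suppose a non-empty set $S$ of units generates $\G^I$. Then the vectors $d(z,z')$, $z,z'\in S$, are total in $\kk(\G)$.
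\end{lem}

Proof: Let $\kk_S$ be their closed span. Fix $z^0\in S$ and put $\mu(z)=d(z,z^0)$. It suffices to show that $\mu(w)\in\kk_S$ for any given unit $w$.

If $z'_t=e^{ct}z_t$ with $c\in\mathbb C$, then $d(z',z)=0$ by \eqref{diff}. So we may rescale first $z^0$, and then the other members of $S\cup\{w\}$, to arrange that $\gamma(z^0,z)=0$ on this set. Then $\gamma(z,z')=\langle\mu(z),\mu(z')\rangle$ on this set.

To a product $\pi=z^1_{t_1}\cdots z^n_{t_n}$ of these units with $\sum t_i=1$, attach the step function $f_\pi\in L^2([0,1],\kk(\G))$ taking the values $\mu(z^1),\ldots,\mu(z^n)$ on successive intervals of lengths $t_1,\ldots,t_n$. Writing two products over a common partition gives $\langle\pi,\pi'\rangle=\exp\langle f_\pi,f_{\pi'}\rangle$. Hence, for finite linear combinations,
$$\Big\|\sum_jc_j\pi_j\Big\|^2=\sum_{m\geq0}\frac1{m!}\Big\|\sum_jc_jf_{\pi_j}^{\otimes m}\Big\|^2\geq\Big\|\sum_jc_jf_{\pi_j}\Big\|^2.$$
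In particular, if the $\pi_j$ are products of units from $S$, then
$$\Big\|w_1-\sum_jc_j\pi_j\Big\|^2\geq\int_0^1\Big\|\mu(w)-\sum_jc_jf_{\pi_j}(s)\Big\|^2ds\geq\operatorname{dist}(\mu(w),\kk_S)^2.$$
By hypothesis the left side can be made arbitrarily small. \qed

\section{Amalgamation}

We recall the construction of \cite[Section 3]{BM}. Let $D:\F\to\E$ be a contractive morphism of product systems, that is, a family of contractions $D_t:\F_t\to\E_t$ with $D_{s+t}(yy')=(D_sy)(D_ty')$. Let $G_t$ be the Hausdorff completion of $\E_t\oplus\F_t$ for
$$\|(x,y)\|^2=\|x\|^2+2\operatorname{Re}\langle x,D_ty\rangle+\|y\|^2,$$
and let $\delta_{s,t}:G_{s+t}\to G_s\otimes G_t$ be the isometry determined by
$$\delta_{s,t}(xx',yy')=(x,0)\otimes(x',0)+(0,y)\otimes(0,y').$$

\begin{defn}
The \emph{amalgamated product} $\E\otimes_D\F$ has as its fibre at $t$ the inductive limit of the spaces $G_{t_1}\otimes\cdots\otimes G_{t_n}$, $\sum t_i=t$, where partitions are refined by means of $\delta$. Its multiplication is concatenation of tensors.
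\end{defn}

The following way of recognizing this product is due to Mukherjee \cite[Theorem 2.7]{Mu11}; we follow the formulation in \cite{Mu15}.

\begin{lem}\label{recognize}
Let $\E,\F$ be subsystems of $\G$, and let $D:\F\to\E$ be a contractive morphism with $\langle x,y\rangle=\langle x,D_ty\rangle$ for $x\in\E_t$, $y\in\F_t$. Then $\E\otimes_D\F$ is isomorphic to $\E\vee\F$, by an isomorphism which is the identity on $\E$ and on $\F$.
\end{lem}

Proof: By hypothesis $j_t(x,y)=x+y$ defines an isometry $G_t\to\G_t$. So for each partition of $t$ we have an isometry
$$j_{t_1,\ldots,t_n}:g_1\otimes\cdots\otimes g_n\longmapsto j_{t_1}(g_1)\cdots j_{t_n}(g_n)\in\G_t.$$
These are compatible with refinement, since $j_{s,t}\delta_{s,t}$ and $j_{s+t}$ both send $(xx',yy')$ to $xx'+yy'$. They therefore define an isometry on the inductive limit. It turns concatenation into multiplication, and its range is $(\E\vee\F)_t$ by the definition of that space. \qed

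\medskip

Now let $\tau$ be as in \eqref{tau}, and put $N=H\oplus K$. The \emph{minimal dilation} of $\tau$ \cite{Bh96} is an $E_0$-semigroup $\theta$ on $\B(L)$, with $L\supseteq N$, determined up to unitary equivalence by two properties. First, with $\B(N)$ regarded as a corner of $\B(L)$,
\begin{equation}\label{dilate}
\langle\xi,\theta_t(X)\eta\rangle=\langle\xi,\tau_t(X)\eta\rangle\qquad(X\in\B(N),\ \xi,\eta\in N).
\end{equation}
Second, the vectors
\begin{equation}\label{minimal}
\theta_{r_1}(X_1)\cdots\theta_{r_n}(X_n)\eta\qquad(r_1\geq\cdots\geq r_n\geq0,\ X_i\in\B(N),\ \eta\in N)
\end{equation}
are total in $L$. The product system of $\tau$ is by definition that of $\theta$.

\begin{thm}[Bhat and Mukherjee]\label{main}
Let $\phi,\psi$ be $E_0$-semigroups with strongly continuous intertwining contraction semigroups $U,V$, and define $\tau$ by \eqref{tau}. Let $\E,\F,\G$ be the product systems of $\phi,\psi,\tau$. Consider the units $u^0=U$ of $\E$ and $v^0=V$ of $\F$, and the contractive morphism $D_t=|u^0_t\rangle\langle v^0_t|:\F_t\to\E_t$. Then:
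\begin{enumerate}
\item[(i)] $\G\cong\E\otimes_D\F$.
\item[(ii)] Under this identification, $(\E\otimes_D\F)^I=\E^I\otimes_D\F^I$.
\item[(iii)] The index is given by
$$\ind(\E\otimes_D\F)=\begin{cases}\ind(\E)+\ind(\F)&\text{if }\|u^0_t\|=\|v^0_t\|=1\text{ for all }t,\\ \ind(\E)+\ind(\F)+1&\text{otherwise.}\end{cases}$$
\end{enumerate}
\end{thm}

Proof: (i) We first embed $\E$ and $\F$ in $\G$. For $X\in\B(H)$ and $h\in H$ we have
\begin{equation}\label{agree}
\theta_t(X)h=\phi_t(X)h.
\end{equation}
Indeed, by \eqref{dilate} the right side is the projection of the left side onto $N$, and both have squared norm $\langle h,\phi_t(X^*X)h\rangle$. Fix unit vectors $a\in H$ and $b\in K$. For $x\in\E_t$ and $y\in\F_t$, define bounded operators on $L$ by
$$\tilde x\xi=\theta_t(|\xi\rangle\langle a|)xa,\qquad\tilde y\xi=\theta_t(|\xi\rangle\langle b|)yb.$$
They belong to $\G_t$ because $\theta_t$ is multiplicative. By \eqref{agree},
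$$\tilde xh=\phi_t(|h\rangle\langle a|)xa=xh\qquad(h\in H),$$
so $\tilde x$ extends $x$. By \eqref{eval}, the linear map $x\mapsto\tilde x$ is isometric and $\tilde x$ is the only extension of $x$ in $\G_t$. This uniqueness gives $\widetilde{xx'}=\tilde x\tilde x'$. The embedding matches the units of $\E$ with those of its image: strong continuity is preserved in one direction by the defining formula, and in the other by restriction to $H$. The same statements hold for $\F$. Moreover, \eqref{eval}, \eqref{dilate} and \eqref{tau} give
\begin{equation}\label{cross}
\langle\tilde x,\tilde y\rangle=\langle xa,\theta_t(|a\rangle\langle b|)yb\rangle=\langle xa,U_ta\rangle\langle V_tb,yb\rangle=\langle x,u^0_t\rangle\langle v^0_t,y\rangle,
\end{equation}
which is $\langle x,D_ty\rangle$. We now drop the tildes. By Lemma \ref{recognize}, it remains to show that $\M=\E\vee\F$ is all of $\G$.

Put $L_0=N$ and $L_t=[\M_tN]$. Since $H=[\E_sH]$ and $K=[\F_sK]$, we have $N\subseteq L_s$, and hence $L_t\subseteq L_{t+s}$. For $X\in\B(N)$, the relation $\theta_t(X)g=gX$ shows that $\theta_t(X)L_t\subseteq L_t$. Reading \eqref{minimal} from right to left, we see that this vector lies in $L_{r_1}$. So the union of the $L_r$ is dense. As $L_r\subseteq L_{t+r}\subseteq[\M_tL]$, we obtain $[\M_tL]=L$ for every $t>0$. If $g\in\G_t$ is orthogonal to $\M_t$, then $g^*$ vanishes on $\M_tL$, so $g=0$.

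(ii) By Proposition \ref{typeI}, $\G^I=\E^I\vee\F^I$. Since $D$ maps $\F^I$ into $\E^I$, Lemma \ref{recognize} identifies this subsystem with $\E^I\otimes_D\F^I$.

(iii) For $u\in\U^\E$ and $v\in\U^\F$, equation \eqref{cross} says that
$$\gamma(u,v)=\gamma(u,u^0)+\gamma(v^0,v).$$
Put $\zeta=d(v^0,u^0)$. Substituting in \eqref{diff}, we get
\begin{align*}
\langle d(u,u^0),d(v,v^0)\rangle&=0,\\
\langle d(u,u^0),\zeta\rangle&=\gamma(v^0,v^0)-\gamma(v^0,v^0)=0,\\
\langle\zeta,d(v,v^0)\rangle&=\gamma(u^0,u^0)-\gamma(u^0,u^0)=0,\\
\|\zeta\|^2&=-\gamma(u^0,u^0)-\gamma(v^0,v^0).
\end{align*}
Thus $\kk(\E)$, $\mathbb C\zeta$ and $\kk(\F)$ are mutually orthogonal in $\kk(\G)$. Their sum contains $d(z,z')$ for all $z,z'$ in $S=\U^\E\cup\U^\F$, and $S$ generates $\G^I$ by Proposition \ref{typeI}. Lemma \ref{total} therefore gives
$$\kk(\G)=\kk(\E)\oplus\mathbb C\zeta\oplus\kk(\F).$$
Finally, $e^{-t\|\zeta\|^2}=\|u^0_t\|^2\|v^0_t\|^2$, and each factor on the right is at most $1$. So $\zeta=0$ exactly when both units are normalized. \qed

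\medskip

In (i), the formula for $\tilde x$ is the usual passage between the product systems of \cite{Bh96} and \cite{Ar89}, and the comparison of intertwiners of a dilation with operators on the original space goes back to \cite{Ar97}. The four identities in (iii) are a coordinate-free form of the closing covariance computation of \cite{BM}.

The theorem also covers abstract Arveson systems $\E,\F$ with units satisfying only $\|u^0_t\|\|v^0_t\|\leq1$. Every Arveson system is isomorphic to the product system of an $E_0$-semigroup \cite{Ar90}. Replacing the units by $u^0_t/\|u^0_t\|$ and $\|u^0_t\|v^0_t$ makes both contractive and leaves $D$ unchanged. Hence (ii) holds, and the additional $1$ in the index occurs precisely when $\|u^0_t\|\|v^0_t\|<1$ for $t>0$.

\end{document}
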